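\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{$k$-Trails: Recognition by Swapping Edge Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a $k$-trail if its vertices can be split so as to leave a
connected graph of maximum degree at most $k$. Singh and Zenklusen used
matroid intersection to show that $k$-trails can be recognized in
polynomial time.

We give a one-page proof of their theorem that uses nothing beyond
components and bridges. We split the vertices arbitrarily into pieces of
degree at most $k$, and then connect the pieces by swapping edge ends. An
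induction that deletes one bridge at a time either finds the right swaps
or shows that the graph is not a $k$-trail. We also give a short proof of
their second algorithmic result, on finding a $(2k-1)$-trail that weighs
no more than any $k$-trail contained in a given graph.
\end{abstract}

\section{Introduction}

In some network routing problems a route may pass through a vertex several
times, but may use only a bounded number of edges on each visit. Such
routes are known as \emph{degree-constrained spanning hierarchies}, or
\emph{$k$-trails}; see~\cite{SZ} for the background. For $k=2$ they are
Euler trails.

We use the definitions of~\cite{SZ}. Graphs are undirected and may have
loops and parallel edges. The input graph $G=(V,E)$ is connected and has at
least two vertices.

\begin{definition}[homomorphic image]
Let $H=(W,F)$ be a graph and let $\phi:W\to V$ be onto. Then $G$ is the
\emph{homomorphic image} of $H$ by $\phi$ if replacing every edge $xy$ of
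$H$ by $\phi(x)\phi(y)$ yields exactly the edges of $G$, with
multiplicities.
\end{definition}

\begin{definition}[$k$-trail]
A homomorphic image of a connected graph of maximum degree at most $k$ is
called a \emph{$k$-trail}. If $U\subseteq E$ and $(V,U)$ is a $k$-trail, we
say that this $k$-trail is \emph{contained} in $G$.
\end{definition}

Answering a question of Moln\'ar, Newman, and Seb\H{o}, Singh and
Zenklusen~\cite{SZ} showed that $k$-trails can be recognized efficiently.
They reduce the question, through a degree-balancing lemma and a
monotonicity lemma, to one about the number of copies of each vertex. They
then encode the preimages of $G$ by spanning trees of an auxiliary graph
and apply matroid intersection.

The closest earlier work concerns \emph{detachments}, the older name for
these preimages. Nash-Williams~\cite{NW85} characterized the graphs that
have a connected detachment with prescribed numbers of copies and
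prescribed degrees, also by matroid intersection. He later gave further
proofs, among them one through orientations and one described as
direct~\cite{NW91,NW95a,NW95b}. Iwata and Jord\'an~\cite{IJ} use rooted
connected orientations with bounded in-degrees to find connected
detachments in $O(|V||E|)$ time. The recognition theorem can be derived
from this line of work as well.

\subsection{Our results}

Our main contribution is an elementary proof of the recognition theorem.

\begin{theorem}[{\cite[Theorem 1.1]{SZ}}]\label{thm:recognition}
Given $G=(V,E)$ and $k\in\ZZ_{>0}$, one can decide in polynomial time
whether $G$ is a $k$-trail. If it is, one can also find a tree $H$ of
maximum degree at most $k$ and a map $\phi$ by which $G$ is the homomorphic
image of $H$.
\end{theorem}

The proof cites no other result. It needs no matroids, orientations, flows,
or auxiliary graph. It needs no balancing step either, because the degrees
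are fixed at the start and the only move, a swap of two edge ends, does not
change them. The algorithm takes $O(|E|^3)$ time, so it is slower than that
of~\cite{IJ}; what we gain is a short proof.

The swap itself is classical: it is how closed trails are spliced into an
Euler tour (see, e.g.,~\cite{Kotzig}). The idea of preparing an exchange by
other exchanges in a smaller subgraph, without losing connectivity,
underlies Edmonds' matroid partition algorithm~\cite{Edmonds}, the
minimum-degree spanning tree algorithm of F\"urer and
Raghavachari~\cite{FR}, and Kaiser's proof of the tree-packing
theorem~\cite{Kaiser}. We carry out this idea with one recursive call,
which takes the place of their exchange sequences, labels, and chains of
partitions. We have not seen this recursion elsewhere, but we were unable
to consult~\cite{NW91,NW95a,NW95b} and cannot exclude an overlap with them.

We also give a short proof of the other algorithmic result of~\cite{SZ}.

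\begin{theorem}[{\cite[Theorem 1.4]{SZ}}]\label{thm:weighted}
Given $G=(V,E)$, weights $w:E\to\ZZ$, and an integer $k\ge2$, one can in
polynomial time either conclude that $G$ contains no $k$-trail, or find a
$(2k-1)$-trail contained in $G$ that weighs no more than any $k$-trail
contained in $G$.
\end{theorem}

As in~\cite{SZ}, the proof uses iterative relaxation. The saving comes from
a formulation by covering constraints with small column sums. The rounding
lemma that then applies is due in essence to Kir\'aly, Lau, and
Singh~\cite{KLS}, and, for general integer coefficients, to B\'erczi,
Berger, Mnich, and Vincze~\cite[Theorem~2]{BBMV}. We prove the case we need
in full.

\subsubsection*{Organization of paper}

Section~\ref{sec:recognition} contains the whole proof of
Theorem~\ref{thm:recognition}. Section~\ref{sec:weighted}, which is not
needed for it, proves Theorem~\ref{thm:weighted}.

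\subsubsection*{Basic terminology}

Every edge has two \emph{ends}, or half-edges. Both ends of a loop are at
the same vertex, and $\deg(v)$ is the number of ends at $v$. For
$U\subseteq E$, the degree of $v$ in $(V,U)$ is $\deg_U(v)$. A
\emph{bridge} is an edge whose deletion increases the number of components.

\section{Recognition of $k$-trails}\label{sec:recognition}

A \emph{detachment} $P$ of $G$ partitions the ends at each vertex $v$ into
nonempty sets, called the \emph{nodes} at $v$. Let $n_P(v)$ be their
number. For $F\subseteq E$, let $P[F]$ be the graph on the nodes in which
each $e\in F$ joins the nodes that contain its ends. The graphs $P[E]$ are
exactly the preimages of $G$ without isolated vertices, and the degree of a
node in $P[E]$ is its size. So $G$ is a $k$-trail if and only if some
detachment $P$ has all nodes of size at most $k$ and is \emph{connected},
meaning that $P[E]$ is connected.

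Let $c(P,F)$ be the number of components of $P[F]$. We view each component
as the set of all ends in its nodes, including ends of edges outside $F$.
A \emph{swap} takes two ends at the same vertex and exchanges them between
their nodes. It changes neither $n_P$ nor the size of any node.

\begin{lemma}\label{lem:merge}
Given a detachment $P$ and a set $F\subseteq E$, one can in $O(|E|^2)$ time
do one of the following.
\begin{enumerate}
\item[(i)] Conclude that $P$ is \emph{optimal for $F$}: every detachment
$Q$ with $n_Q\ge n_P$ has $c(Q,F)\ge c(P,F)$.
\item[(ii)] Turn $P$ by swaps into an \emph{improvement for $F$}: a
detachment $P'$ such that $c(P',F)<c(P,F)$ and ends that are connected in
$P[F]$ are connected in $P'[F]$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
Divide the ends at each vertex $v$ arbitrarily into
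$\lceil\deg(v)/k\rceil$ nodes of size at most $k$. Apply
Lemma~\ref{lem:merge} with $F=E$ repeatedly until the current detachment
$P$ is declared optimal. This takes at most $2|E|$ rounds, and the nodes
keep their sizes.

If $P$ is not connected, then by optimality no detachment with at least
$\deg(v)/k$ nodes at every $v$ is connected. Every detachment with nodes of
size at most $k$ has that many nodes, so $G$ is not a $k$-trail.

If $P$ is connected, then $G$ is a $k$-trail. To obtain the tree $H$, take
a spanning tree of $P[E]$, and move one end of each remaining edge into a
new node of its own. The map $\phi$ sends the nodes at $v$ to $v$.
\end{proof}

\subsection*{Swapping ends and proof of Lemma~\ref{lem:merge}}

We use induction on $|F|$. Look for an edge $e\in F$, an end $a$ of $e$,
and an end $b$ at the same vertex as $a$, such that $a$ and $b$ lie in
different components of $P[F]$.

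Suppose that there is no such triple, as happens when $F=\emptyset$. Then
each vertex incident with $F$ has all its ends in one component. Hence
$P[F]$ has one component for each component of $(V,F)$ that contains an
edge, and one for each node at a vertex not incident with $F$. Any $Q[F]$
with $n_Q\ge n_P$ has at least as many components of both kinds, so $P$ is
optimal.

Otherwise we take $e$ out and then put it back.

\paragraph{Taking $e$ out.}
We look for a detachment $P'$, obtained from $P$ by swaps, such that
\begin{equation}\label{eq:goal}
\text{ends connected in $P[F-e]$ are connected in $P'[F-e]$,}
\quad\text{and}\quad c(P',F-e)\le c(P,F).
\end{equation}
If $e$ is not a bridge of $P[F]$, take $P'=P$. If it is a bridge, then
$c(P,F-e)=c(P,F)+1$, and we apply the induction hypothesis to $P$ and
$F-e$. If this returns an improvement $P'$, then~\eqref{eq:goal} holds. If
it declares $P$ optimal for $F-e$, then $P$ is optimal for $F$ and we stop,
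because every $Q$ with $n_Q\ge n_P$ satisfies
\[
c(Q,F)\;\ge\; c(Q,F-e)-1\;\ge\; c(P,F-e)-1\;=\;c(P,F).
\]

\paragraph{Putting $e$ back.}
The edge $e$ connects the same two ends in $P$ and in $P'$. So,
by~\eqref{eq:goal}, ends connected in $P[F]$ are connected in $P'[F]$. If
$c(P',F)<c(P,F)$, return $P'$. Otherwise $P'[F]$ has the same components as
$P[F]$. Thus $a$ and $b$ still lie in different components. Moreover, $e$
is not a bridge of $P'[F]$, since $c(P',F-e)\le c(P,F)=c(P',F)$.

Now swap $a$ and $b$ in $P'$; see Figure~\ref{fig:swap}. Let $s$ and $t$ be
the nodes that held $a$ and $b$. As $e$ was not a bridge, a path avoiding
$e$ led from $s$ to the node holding the other end of $e$. This path uses
neither $a$ nor $b$, so it survives the swap, and $e$ now continues it to
$t$. Hence $s$ and $t$ have become connected. The swap does not affect the
graph obtained by identifying $s$ with $t$. Therefore it unites the
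components of $a$ and $b$ and preserves all others, and we return the
result as the improvement.

\medskip
Each call takes $O(|E|)$ time for computing components and makes at most
one recursive call, with a smaller $F$. The total time is $O(|E|^2)$.
\qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
 nd/.style={circle,draw,thick,fill=white,inner sep=1pt,minimum size=13pt,font=\small}]
\foreach \x/\i in {0/1,7/2} {
 \begin{scope}[shift={(\x,0)}]
  \draw[gray,densely dashed] (0,0) ellipse (0.45 and 1.1);
  \node[nd] (s\i) at (0,0.6) {$s$};
  \node[nd] (t\i) at (0,-0.6) {$t$};
  \node[nd] (p\i) at (-2,0.6) {};
  \node[nd] (q\i) at (-1,1.6) {};
  \node[nd] (r\i) at (2,-0.6) {};
  \node[nd] (u\i) at (-2,-0.6) {};
  \draw (p\i)--(q\i)--(s\i);
  \draw (t\i)--(u\i);
 \end{scope}
}
\draw[very thick] (p1)--node[below,pos=0.3]{$e$} node[below,pos=0.78]{$a$} (s1);
\draw (t1)--node[above,pos=0.25]{$b$} (r1);
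\draw[very thick] (p2)--node[above,pos=0.3]{$e$} node[above,pos=0.76]{$a$} (t2);
\draw (s2)--node[above,pos=0.25]{$b$} (r2);
\draw[->,thick] (3,0)--(4,0);
\end{tikzpicture}
\caption{The nodes $s$ and $t$ are at the same vertex of $G$. Since $e$
lies on a cycle, swapping $a$ and $b$ unites two components and keeps all
degrees.}\label{fig:swap}
\end{figure}

The proof of Theorem~\ref{thm:recognition} also gives the following
criterion, which we use in the next section.

\begin{corollary}\label{cor:count}
$G$ is a $k$-trail if and only if it has a connected detachment $Q$ with
$\deg(v)\le k\cdot n_Q(v)$ for all $v\in V$.
\end{corollary}

\section{Containment of minimum weight $k$-trails}\label{sec:weighted}

Let $S$ be obtained from $G$ by subdividing every edge twice; this is a
sparse relative of the auxiliary graph of~\cite{SZ}. Each edge of $G$ falls
into three pieces: a \emph{middle}, and one \emph{link} for each of its
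ends. A \emph{cotree} is the complement of the edge set of a spanning tree.
A set $B$ is a cotree of $S$ if and only if it contains at most one piece
of each edge of $G$, and the edges with no piece in $B$ form a spanning
tree of $G$. For a cotree $B$, let $U_B\subseteq E$ consist of the edges
whose middle is not in $B$, and let $\ell_B(v)$ be the number of links at
$v$ that are in $B$.

\begin{lemma}\label{lem:cotree}
Let $U\subseteq E$ and $h\in\ZZ_{>0}$. Then $(V,U)$ is an $h$-trail if and
only if $S$ has a cotree $B$ with $U_B=U$ and
$\deg_U(v)\le h\,(1+\ell_B(v))$ for all $v\in V$.
\end{lemma}

\begin{proof}
Let $B$ be such a cotree. In the tree $S-B$, the links of edges outside $U$
are pendant. Delete them together with their leaves, and contract the
remaining links. This gives a connected detachment of $(V,U)$ with
$1+\ell_B(v)$ nodes at each $v$, and Corollary~\ref{cor:count} applies.

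Conversely, let $(V,U)$ be an $h$-trail. By Theorem~\ref{thm:recognition},
it has a detachment that is a tree of maximum degree at most $h$. Root this
tree, and at each vertex call one node of least depth \emph{principal}. Put
into $B$ the middles of the edges outside $U$. Also put into $B$, for every
nonprincipal node, the link that attaches its parent edge to it. No edge
has two pieces in $B$. The edges with no piece in $B$ are the $|V|-1$
parent edges of the principal nodes other than the root. Each leads to a
vertex whose principal node has smaller depth, so they form a spanning tree
of $G$. Thus $B$ is a cotree with $U_B=U$, and the ends of $U$ at $v$ lie
in $1+\ell_B(v)$ nodes of size at most $h$.
\end{proof}

Let $\mathcal{C}$ be the convex hull of the incidence vectors $\chi^B$ of
the cotrees of $S$. We use one standard fact~\cite{GLS}: a linear program
over the spanning tree polytope, and hence over $\mathcal{C}$, with
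additional explicitly given linear constraints can be solved in polynomial
time, and an optimal vertex can be found if it is feasible.

\begin{lemma}[cf.~\cite{KLS,BBMV}]\label{lem:round}
Let $A$ be a nonnegative integer matrix with column sums at most $k$, and
let $\beta$ and $\gamma$ be integer vectors. If
\begin{equation}\label{eq:lp}
\min\{\gamma^\top y : y\in\mathcal{C},\ Ay\ge\beta\}
\end{equation}
is feasible, one can find in polynomial time a cotree $B$ such that
$\gamma^\top\chi^B$ is at most this minimum and
$A_v\chi^B\ge\beta_v-k+1$ for every row $A_v$ of $A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $A$ have a row for each $v\in V$ and a column for each edge of $S$.
Every end at $v$ adds $k$ to the entry of row $v$ for its link, and $1$ to
the entry for the middle of its edge. Each column then sums to $k$ or to
$2\le k$. Let $\beta_v=\deg(v)-k$. Let $\gamma$ be $-w(e)$ on the middle of
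$e$ and $0$ on links. Every cotree $B$ satisfies
\[
A_v\chi^B-\beta_v=k\,(1+\ell_B(v))-\deg_{U_B}(v)
\qquad\text{and}\qquad
\gamma^\top\chi^B=w(U_B)-w(E).
\]
By Lemma~\ref{lem:cotree}, each $k$-trail $(V,U)$ contained in $G$ gives a
feasible point of~\eqref{eq:lp} of value $w(U)-w(E)$. So if~\eqref{eq:lp}
is infeasible, $G$ contains no $k$-trail. Otherwise
Lemma~\ref{lem:round} gives a cotree $B$ with $w(U_B)\le w(U)$ for all such
$U$, and
\[
\deg_{U_B}(v)\le k\,(1+\ell_B(v))+k-1\le(2k-1)(1+\ell_B(v))
\qquad\text{for all } v\in V.
\]
By Lemma~\ref{lem:cotree} again, $(V,U_B)$ is a $(2k-1)$-trail.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We maintain a set $R$ of rows, initially all of them, and a set $I$ of
coordinates, initially empty. Repeat the following step. Compute an optimal
vertex $y$ of
\[
\min\{\gamma^\top y : y\in\mathcal{C},\ y_j=1\ (j\in I),\
A_vy\ge\beta_v\ (v\in R)\},
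\]
and set $I=\{j:y_j=1\}$. Stop if $R=\emptyset$; otherwise remove from $R$ a
row $v$ with $A_v\chi^I\ge\beta_v-k+1$.

Since $y$ stays feasible, the optimal value never increases. The last $y$
is a vertex of a face of $\mathcal{C}$, so it is the incidence vector of a
cotree. This cotree contains all the sets $I$, and $A$ is nonnegative, so
it meets the claimed bound in every row.

It remains to show that a row can be removed whenever $R\neq\emptyset$.
Suppose not. Let $J$ be the set of fractional coordinates of $y$, and let
$r=\sum_{j\in J}y_j$. By integrality, each $v\in R$ has
$A_v\chi^I\le\beta_v-k$, and hence $\sum_{j\in J}A_{vj}y_j\ge k$. Summing
over $R$ gives
\begin{equation}\label{eq:count}
|R|\le r,\quad\text{with equality only if }\ \sum_{v\in R}A_{vj}=k
\ \text{ for all } j\in J.
\end{equation}

Write $y$ as a convex combination of cotrees with positive coefficients,
and fix one of them, $B$. All cotrees have the same size, so $|B\cap J|=r$.
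Each $j\in B\cap J$ is missed by some cotree $B'$ of the combination. The
cycle that $j$ closes in the tree $S-B$ crosses the cut defined by $j$ in
the tree $S-B'$ in another edge $i$. Then $i\in B'\setminus B$, so
$i\in J$, and both $B-j+i$ and $B'-i+j$ are cotrees. Hence
$y\pm\varepsilon(\chi^{\{i\}}-\chi^{\{j\}})\in\mathcal{C}$ for small
$\varepsilon>0$.

These $r$ directions, one for each $j$, are linearly independent, since
every $j$ lies in $B$ and no $i$ does. Let $L$ be their span. Each $z\in L$
is supported on $J$, has coordinate sum zero, and satisfies
$y\pm\varepsilon z\in\mathcal{C}$ for small $\varepsilon>0$. As $y$ is a
vertex, the map $z\mapsto(A_vz)_{v\in R}$ is injective on $L$.
By~\eqref{eq:count}, it follows that $r=|R|$, so the map is onto $\RR^R$.
But the equality case of~\eqref{eq:count} gives
$\sum_{v\in R}A_vz=k\sum_{j\in J}z_j=0$ for all $z\in L$, a contradiction.
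\end{proof}

\end{document}
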